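# A short proof of the Ledrappier–Young formula for Furstenberg measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rapaport's theorem that the Furstenberg measure on projective space, its typical projections and its typical slices are exact dimensional and satisfy a Ledrappier–Young formula. Beyond the classical theorems needed to state the result, the main tools are Birkhoff's theorem, the chain rule for information, and Markov's inequality for likelihood ratios. The proof does not count words, and so it also extends to non-discrete driving measures with a finite first moment.

## 1. Introduction

### The theorem

Let $V$ be a Euclidean space of dimension $d\ge2$. The distance between two points of $\mathrm P(V)$ is the sine of their angle. Let $\mu$ be a probability measure on $\mathrm{GL}(V)$ whose support $\Lambda$ is finite and generates a strongly irreducible and proximal semigroup.

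We work on $\Omega=\Lambda^{\mathbb Z}$, with the measure $\beta=\mu^{\mathbb Z}$ and the left shift $\sigma$. We call $\omega^-=(\omega_n)_{n<0}$ the *past* and $(\omega_n)_{n\geq0}$ the *future*. Two classical results are needed.

**(O) Oseledets' theorem** (see [Ru, §3], [Ar]). There are numbers $\lambda_0>\dots>\lambda_s$ and a measurable splitting $V=\bigoplus_{j=0}^sE^j_\omega$, with $\dim E^j_\omega=d_j$ and $\omega_0E^j_{\sigma\omega}=E^j_\omega$. Almost surely, uniformly over unit vectors $v\in E^j_\omega$,
$$|\omega_{-n}\cdots\omega_{-1}v|=e^{n\lambda_j+o(n)},\qquad |(\omega_0\cdots\omega_{n-1})^{-1}v|=e^{-n\lambda_j+o(n)}.$$
The angles of the splitting are subexponential: the projections associated with the splitting at $\sigma^n\omega$ have norm $e^{o(n)}$.

**(F) The theorems of Furstenberg and Guivarc'h–Raugi** (see [BL, III.2.3, III.3.1, III.6.1]). There is a unique $\mu$-stationary probability measure $\nu$ on $\mathrm P(V)$, and it gives no mass to proper subspaces. Almost surely $\omega_0\cdots\omega_{n-1}\nu$ converges to a Dirac mass $\delta_{\pi(\omega)}$. Moreover $d_0=1$.

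Put $\chi_j=\lambda_0-\lambda_j$ and $V^j_\omega=\bigoplus_{l>j}E^l_\omega$. Let $P^j_\omega$ be the orthogonal projection onto $(V^j_\omega)^\perp$, regarded as a $\nu$-a.e. defined map on $\mathrm P(V)$. Let $\nu^j_{\omega,u}$ be the conditional measure of $\nu$ on the fibre of $P^j_\omega$ through $u\in\mathrm P(V)$. Finally, put
$$H_j=\int H\big(\omega_0\mid P^j_{\omega'}\pi(\omega)\big)\,d\beta(\omega'),$$
where the conditional entropy is computed for $\omega\sim\beta$ with $\omega'$ fixed.

**Theorem 1** (Rapaport [Ra, Theorems 1.1 and 1.3]). *Let $0\le i<k\le s$. For $\beta$-a.e. $\omega$ and $\nu$-a.e. $u$, the measure $P^k_\omega\nu^i_{\omega,u}$ is exact dimensional, with dimension*
$$\alpha_{i,k}=\sum_{j=i+1}^k\frac{H_{j-1}-H_j}{\chi_j}.$$

A measure $\theta$ is exact dimensional with dimension $\alpha$ if its local dimension $\lim_{r\to0}\log\theta(B(z,r))/\log r$ exists and equals $\alpha$ at $\theta$-a.e. $z$.

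The map $P^0_\omega$ is constant and $P^s_\omega$ is the identity. Hence Theorem 1 contains all four assertions of [Ra, Theorem 1.3]. In particular $\nu$, its projections $P^k_\omega\nu$ and its slices $\nu^i_{\omega,u}$ are exact dimensional, with dimensions $\alpha_{0,s}$, $\alpha_{0,k}$ and $\alpha_{i,s}$.

### Previous work

For $d=2$ the result is due to Ledrappier [L1], with convergence in probability, and to Hochman–Solomyak [HS]. Rapaport's proof adapts Feng's proof for self-affine measures [Fe], which builds on [LY, FH, BK].

Ledrappier and Lessa [LL1, LL2] extended the theorem to flag spaces and to countably supported $\mu$ with a finite first moment. Brown and Rodriguez Hertz [BR] treat random diffeomorphisms with a discrete driving measure of finite entropy. Mukherjee [Mu] allows non-discrete driving measures when there is a single contraction rate.

The proofs for several contraction rates follow the scheme of Ledrappier and Young [LY]. In [Ra] this scheme has three main parts:

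1. An estimate of transverse dimensions (Proposition 5.1). It uses an induced system, differentiation of measures, an integrable maximal function and Maker's ergodic theorem.
2. A density-point argument for lower local dimensions (Proposition 6.1).
3. A density-point and word-counting argument for upper local dimensions (Proposition 6.2).

That paper also uses Guivarc'h's regularity theorem to control its charts.

### What is new

We use none of these tools. We compute the information needed to locate a $\nu$-random point to precision $e^{-t}$, almost surely and up to $o(t)$.

* Part 1 is replaced by one explicit probability distribution on words, which is evaluated by Birkhoff's theorem (Step 3 in §4).
* Parts 2 and 3 become a few lines of the chain rule (Step 4). Upper and lower local dimensions never have to be introduced.
* The geometry reduces to two estimates for triangular matrices (Lemma 5).

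Sections 2–4 contain the whole proof of Theorem 1.

Word counting is also the step at which [LL1, LL2] need discreteness, and it is asked in [LL2, §1.3] whether this hypothesis can be weakened. Our proof removes it in the present projective setting. Write $\mathrm{MI}$ for mutual information, and put
$$h_j=\int\mathrm{MI}\big(\omega_0\,;P^j_{\omega'}\pi(\omega)\big)\,d\beta(\omega').$$
For finitely supported $\mu$ this is $H_0-H_j$.

**Theorem 2.** *Let $\mu$ be any Borel probability measure on $\mathrm{GL}(V)$ with $\int\log\max(\|A\|,\|A^{-1}\|)\,d\mu(A)<\infty$, whose support generates a strongly irreducible and proximal semigroup. Then Theorem 1 holds with $h_j-h_{j-1}$ in place of $H_{j-1}-H_j$.*

The few changes needed for Theorem 2 are given in §5.

**Sources of ideas.** The $\sigma$-algebras $\mathcal F_j$ below, and Steps 1 and 2, have counterparts in [LY, Fe, Ra]; we prove what we need. Lemma 3 is a standard inequality of information theory, due to Barron [Ba] and Algoet–Cover [AC]. Our use of it is modelled on the proof of the Shannon–McMillan–Breiman theorem in [AC]. Comparison weights are used in a related way in Tong's work on $C^1$ diffeomorphisms [To].

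## 2. Information up to $o(t)$

Identities between random variables or $\sigma$-algebras are understood modulo null sets.

For a countably valued random variable $\xi$ and a $\sigma$-algebra $\mathcal G$, put
$$I(\xi\mid\mathcal G)=-\log p(\xi),\qquad\text{where } p(a)=\mathbb P(\xi=a\mid\mathcal G).$$
This random variable is finite and nonnegative, and it vanishes if $\xi$ is $\mathcal G$-measurable. It satisfies the chain rule
$$I(\xi\mid\mathcal G)+I(\eta\mid\xi,\mathcal G)=I(\xi,\eta\mid\mathcal G)=I(\eta\mid\mathcal G)+I(\xi\mid\eta,\mathcal G).\tag{1}$$

The parameter $t$ runs over the positive integers. For random sequences, write $a_t\lesssim b_t$ if $\limsup_t(a_t-b_t)/t\le0$ almost surely. Write $a_t\approx b_t$ if also $b_t\lesssim a_t$.

**Lemma 3.** *Let $\xi_t$ be countably valued random variables. Let $Q_t(a)\ge0$ be $\mathcal G_t$-measurable weights with $\sum_aQ_t(a)\le K$, for a constant $K$. Then*
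$$I(\xi_t\mid\mathcal G_t)\lesssim-\log Q_t(\xi_t).$$

*Proof.* Put $p_t(a)=\mathbb P(\xi_t=a\mid\mathcal G_t)$ and $R_t=Q_t(\xi_t)/p_t(\xi_t)$. Then $\mathbb E(R_t\mid\mathcal G_t)\le\sum_aQ_t(a)\le K$, so $\mathbb P(R_t>t^2)\le K/t^2$. By Borel–Cantelli, almost surely $\log R_t\le2\log t$ for all large $t$. ∎

For a vector $z$, let $[z]_t=\lfloor e^tz\rfloor$, taken coordinatewise. This labels the grid cube of side $e^{-t}$ that contains $z$.

**Corollary 4.** *Let $\xi_t$ be as above, and let $z$ be a random vector in $\mathbb R^d$.*

*(a) If $\mathcal G_t\subset\mathcal G_t'$, then $I(\xi_t\mid\mathcal G'_t)\lesssim I(\xi_t\mid\mathcal G_t)$.*

*(b) If $y_t$ is $\mathcal G_t$-measurable and $|z-y_t|\le e^{-t+o(t)}$ almost surely, then $I([z]_t\mid\mathcal G_t)\approx0$.*

*(c) If $\theta$ is the conditional law of $z$ given $\mathcal G$, and $r_t=\sqrt d\,e^{-t}$, then $I([z]_t\mid\mathcal G)\approx-\log\theta(B(z,r_t))$.*

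*Proof.* Each part is Lemma 3 with a suitable choice of weights.

(a) Take $Q_t(a)=\mathbb P(\xi_t=a\mid\mathcal G_t)$, which is $\mathcal G_t'$-measurable.

(b) Take $Q_t(a)=(1+|a-[y_t]_t|)^{-d-1}$ for $a\in\mathbb Z^d$.

(c) The ball $B(z,r_t)$ contains the cube of $z$, which gives $\gtrsim$. For $\lesssim$, take $Q_t(a)=\theta(B(e^{-t}a,2r_t))$. The overlap of these balls is bounded in terms of $d$, and the ball with $a=[z]_t$ contains $B(z,r_t)$. ∎

## 3. Coordinates

By (O), $V^j_\omega$ consists of the vectors whose growth rate under $\omega_{-n}\cdots\omega_{-1}$ is less than $\lambda_j$. So it depends only on the past. Likewise, $E^0_\omega$ consists of the vectors whose growth rate under $(\omega_0\cdots\omega_{n-1})^{-1}$ is at most $-\lambda_0$. So it depends only on the future.

Put $W_n=(\omega_0,\dots,\omega_{n-1})$. Since $E^0_\omega=\omega_0E^0_{\sigma\omega}$, the law of the line $E^0_\omega$ is stationary, and hence equals $\nu$. Its conditional law given $W_n$ is then $\omega_0\cdots\omega_{n-1}\nu$. Martingale convergence gives the well-known identity $\pi(\omega)=E^0_\omega$.

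Write vectors of $\mathbb R^d=\mathbb R\times\mathbb R^{d_1}\times\dots\times\mathbb R^{d_s}$ in blocks, $v=(v_0,\dots,v_s)$, and put
$$v_{\le j}=(v_0,\dots,v_j,0,\dots,0),\qquad L^j=\{v:v_{\le j}=0\}.$$
By Gram–Schmidt, choose a linear isometry $U_\omega:V\to\mathbb R^d$, depending measurably on the past, such that $U_\omega V^j_\omega=L^j$ for all $j$. Since $E^0_\omega\not\subset V^0_\omega$, the line $U_\omega\pi(\omega)$ contains a unique vector of the form
$$x=x(\omega)=(1,x_1,\dots,x_s).$$
The line $U_\omega P^j_\omega\pi(\omega)$ is spanned by $x_{\le j}$.

Let $\mathcal F_j$ be the $\sigma$-algebra generated by the past and $x_{\le j}$. The past is independent of $(\omega_0,\pi)$. So, by Fubini, conditioning on $\mathcal F_j$ amounts to freezing the past and conditioning on $P^j_\omega\pi$. Therefore
$$\mathbb E\,I(\omega_0\mid\mathcal F_j)=H_j,\qquad \mathrm{Law}(\pi\mid\mathcal F_j)=\nu^j_{\omega,\pi(\omega)}.\tag{2}$$

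The matrix $U_{\sigma^n\omega}(\omega_0\cdots\omega_{n-1})^{-1}U_\omega^{-1}$ is invertible and preserves every $L^j$, so it is block lower triangular. Divide it by its upper left entry and call the result $M_n$. Then $M_n$ is a Borel function of $(\omega^-,W_n)$, and
$$M_nx=x\circ\sigma^n.$$
By triangularity, $x_{\le j}$ and $x_{\le j}\circ\sigma^n$ determine each other once $M_n$ is known. Hence
$$W_n\text{ and }\mathcal F_j\text{ together generate }\sigma^{-n}\mathcal F_j.\tag{3}$$

**Lemma 5.** *Almost surely, for $1\le j\le s$:*

*(a) $\big|x-M_n^{-1}(x_{\le j-1}\circ\sigma^n)\big|\le e^{-n\chi_j+o(n)}$;*

*(b) $|(M_nv)_{\le j}|\le e^{n\chi_j+o(n)}|v_j|$, uniformly over $v\in L^{j-1}$.*

*Proof.* In our coordinates, the projection onto $E^0_\omega$ along $V^0_\omega$ is $v\mapsto v_0x$. Its norm is $|x|$, so (O) gives $|M_nx|=|x\circ\sigma^n|=e^{o(n)}$. Since $x\in U_\omega E^0_\omega$, the entry by which we divided has modulus $e^{-n\lambda_0+o(n)}$. Thus, for every $l$,
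$$|M_nv|=e^{n\chi_l+o(n)}|v|\quad\text{uniformly over }v\in U_\omega E^l_\omega.\tag{4}$$

(a) The vector $(x-x_{\le j-1})\circ\sigma^n$ lies in $L^{j-1}$ and has norm at most $e^{o(n)}$. By (O), it is a sum of vectors in $U_{\sigma^n\omega}E^l_{\sigma^n\omega}$, for $l\ge j$, each of norm at most $e^{o(n)}$. Apply $M_n^{-1}$ and use (4).

(b) Write $v=v'+v''$ with $v'\in U_\omega E^j_\omega$ and $v''\in L^j$. Then $(M_nv)_{\le j}=(M_nv')_{\le j}$ and $v_j'=v_j$. The map $v'\mapsto v'_j$ is injective on $U_\omega E^j_\omega$, so $|v'|\le c(\omega)|v_j|$. Now use (4). ∎

## 4. Proof of Theorem 1

Fix $1\le j\le k\le s$. Suppressing the dependence on $t$, put
$$n=\lfloor t/\chi_j\rfloor,\qquad W=W_n,\qquad C=[x_{\le k}]_t,\qquad D=[x_j]_t.$$
We shall show that
$$I(C\mid\mathcal F_{j-1})-I(C\mid\mathcal F_j)\approx n(H_{j-1}-H_j).\tag{5}$$
The theorem will follow by summing over $j$.

### Step 1. The information in the word

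By (1), (3), Birkhoff's theorem and (2), for every $l$,
$$I(W\mid\mathcal F_l)=\sum_{m<n}I(\omega_m\mid W_m,\mathcal F_l)=\sum_{m<n}I(\omega_0\mid\mathcal F_l)\circ\sigma^m\approx nH_l.\tag{6}$$

### Step 2. The word locates the point

By (3), the vector $M_n^{-1}(x_{\le j-1}\circ\sigma^n)$ is determined by $W$ and $\mathcal F_{j-1}$. By Lemma 5(a), it lies within $e^{-t+o(t)}$ of $x$. Truncate it after block $k$ and apply Corollary 4(b). This gives
$$I(C\mid W,\mathcal F_l)\approx0\qquad\text{for }l=j-1,\ j.\tag{7}$$

### Step 3. The point predicts the word

We claim that
$$I(W\mid D,\mathcal F_{j-1})\lesssim nH_j.\tag{8}$$
In view of (6), this says that the approximation $D$ is as useful for guessing $W$ as the exact value of $x_j$. To prove it, we guess the letters one at a time by a fixed continuous rule.

*The rule.* Let $Z=(\omega^-,x_{\le j})$. It takes values in $\Lambda^{\mathbb Z_{<0}}\times\mathbb R^d$, which we equip with a product metric. Given $\varepsilon>0$, we construct positive functions $q(a\mid\cdot)$ on this space, for $a\in\Lambda$, such that $\log q$ is bounded and Lipschitz, and
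$$\sum_aq(a\mid\cdot)=1,\qquad-\mathbb E\log q(\omega_0\mid Z)\le H_j+\varepsilon.\tag{9}$$

Write $\mathbb P(\omega_0=a\mid\mathcal F_j)=f(a,Z)$. Put $g=\max(f,\delta)$, where $0<\delta<\min(1,\varepsilon/|\Lambda|)$. Then
$$-\mathbb E\log\frac{g(\omega_0,Z)}{\sum_ag(a,Z)}\le H_j+\log(1+\delta|\Lambda|)<H_j+\varepsilon.$$
Bounded Lipschitz functions are dense in $L^1$ of any finite Borel measure on a metric space. So each $g(a,\cdot)$ is a limit, almost everywhere for the law of $Z$, of Lipschitz functions $g'(a,\cdot)$ with values in $[\delta,1]$. By bounded convergence, $q=g'/\sum_ag'(a,\cdot)$ satisfies (9) when $g'$ is far enough along this sequence.

*The weights.* The vector
$$y=(1,x_1,\dots,x_{j-1},e^{-t}D,0,\dots,0)$$
is determined by $D$ and $\mathcal F_{j-1}$. For $w\in\Lambda^n$, write $w_{<m}=(w_0,\dots,w_{m-1})$, and let $\omega^-w_{<m}$ be the past with these letters appended. Define
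$$Q(w)=\prod_{m<n}q\Big(w_m\ \Big|\ \omega^-w_{<m},\ \big(M_m(\omega^-,w_{<m})\,y\big)_{\le j}\Big).$$
These weights are also determined by $D$ and $\mathcal F_{j-1}$. Summing over $w_{n-1}$, then over $w_{n-2}$, and so on, gives $\sum_wQ(w)=1$. By Lemma 3,
$$I(W\mid D,\mathcal F_{j-1})\lesssim-\log Q(W).$$

*The weight of the true word.* We have $y-x\in L^{j-1}$ and $|y_j-x_j|\le\sqrt d\,e^{-t}$. So Lemma 5(b) gives
$$\big|(M_my)_{\le j}-x_{\le j}\circ\sigma^m\big|\le\sqrt d\,e^{m\chi_j+o(m)-t},$$
where the term $o(m)$ does not depend on $t$. For each $\tau>0$, the right side tends to $0$ as $t\to\infty$, uniformly over $m\le(1-\tau)n$.

Now replace $(M_my)_{\le j}$ by $x_{\le j}\circ\sigma^m$ in every factor of $Q(W)$. Since $\log q$ is Lipschitz, the factors with $m\le(1-\tau)n$ change $\log Q(W)$ by $o(n)$. The remaining factors change it by at most $2\tau n\|\log q\|_\infty$. As $\tau$ is arbitrary,
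$$-\log Q(W)\approx-\sum_{m<n}\log q(\omega_0\mid Z)\circ\sigma^m\lesssim n(H_j+\varepsilon),$$
where the last step is Birkhoff's theorem and (9). Letting $\varepsilon\to0$ along a sequence proves (8).

### Step 4. The chain rule

*Upper bound in (5).* For $l=j-1$ and $l=j$, equations (1), (6) and (7) give
$$I(C\mid\mathcal F_l)+I(W\mid C,\mathcal F_l)=I(W\mid\mathcal F_l)+I(C\mid W,\mathcal F_l)\approx nH_l.$$
Subtract the case $l=j$ from the case $l=j-1$. Corollary 4(a) gives $I(W\mid C,\mathcal F_j)\lesssim I(W\mid C,\mathcal F_{j-1})$, so
$$I(C\mid\mathcal F_{j-1})-I(C\mid\mathcal F_j)\lesssim n(H_{j-1}-H_j).$$

*Lower bound in (5).* The variable $D$ is $\mathcal F_j$-measurable and is a function of $C$. Hence
$$\begin{aligned}
I(C\mid\mathcal F_{j-1})-I(C\mid\mathcal F_j)
&\gtrsim I(C\mid\mathcal F_{j-1})-I(C\mid D,\mathcal F_{j-1})&&\text{by Corollary 4(a)}\\
&=I(D\mid\mathcal F_{j-1})&&\text{by (1)}\\
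&\ge I(W\mid\mathcal F_{j-1})-I(W\mid D,\mathcal F_{j-1})&&\text{by (1), as }I(D\mid W,\mathcal F_{j-1})\ge0\\
&\gtrsim n(H_{j-1}-H_j)&&\text{by (6) and (8).}
\end{aligned}$$
This proves (5).

### Step 5. Conclusion

The variable $C$ does not depend on $j$, and $I(C\mid\mathcal F_k)=0$. Summing (5) over $i<j\le k$ therefore gives
$$I(C\mid\mathcal F_i)\approx t\,\alpha_{i,k}.$$
Let $\theta$ be the conditional law of $x_{\le k}$ given $\mathcal F_i$. By Corollary 4(c), $\theta$ almost surely has local dimension $\alpha_{i,k}$ at $x_{\le k}$. The radii $r_t$ suffice for this because they form a geometric sequence.

For a fixed past, $v\mapsto\mathbb R\,U_\omega^{-1}v$ is a diffeomorphism from $\{v_0=1\}$ onto an open subset of $\mathrm P(V)$, so it preserves local dimensions. It sends $x_{\le k}$ to $P^k_\omega\pi(\omega)$. By (2), it sends $\theta$ to $P^k_\omega\nu^i_{\omega,\pi(\omega)}$.

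The point $\pi$ has law $\nu$ and is independent of the past. So for $\beta$-a.e. $\omega$ and $\nu$-a.e. $u$, the measure $P^k_\omega\nu^i_{\omega,u}$ has local dimension $\alpha_{i,k}$ at $P^k_\omega u$.

Finally, $\nu=\int\nu^i_{\omega,u}\,d\nu(u)$, and $\nu^i_{\omega,u'}=\nu^i_{\omega,u}$ for $\nu^i_{\omega,u}$-a.e. $u'$. Hence, for $\nu$-a.e. $u$, the measure $P^k_\omega\nu^i_{\omega,u}$ has local dimension $\alpha_{i,k}$ at almost every one of its points. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Now take $\Lambda=\mathrm{GL}(V)$. Statements (O) and (F) hold under the first moment assumption. So does all of §3, apart from the entropy identity in (2), which we replace below.

We need one more classical fact: the Furstenberg entropy is finite,
$$h_s=\mathrm{MI}(\omega_0;\pi)=\int D_{\mathrm{KL}}(A\nu\,\|\,\nu)\,d\mu(A)<\infty.$$
See [L2, Theorem 3] or [Cr, Theorem 5.1], and also [LL2, Theorem 2.1]. There are three changes to the proof.

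**Densities replace probabilities.** Use $\mu^n$ as the reference measure for words of length $n$, counting measure for $C$ and $D$, and product measures for pairs. If the conditional law of $\xi$ given $\mathcal G$ has a jointly measurable density $p$, put $I(\xi\mid\mathcal G)=-\log p(\xi)$.

A joint density exists exactly when the marginal and conditional densities exist, and it is then their product. So (1) still holds. Lemma 3 and Corollary 4(a) have the same proofs, with integrals in place of sums. The information of a word can now be negative, but we used nonnegativity only for $C$ and $D$.

**The densities exist.** Let $\rho$ be the law of $Z=(\omega^-,x_{\le j})$. By independence of past and future, $\mathrm{MI}(\omega_0;Z)=h_j$. Also $h_j\le h_s<\infty$, since applying $P^j_{\omega'}$ to $\pi$ cannot increase mutual information.

Hence the law of $(\omega_0,Z)$ has a density $f$ with respect to $\mu\times\rho$. Moreover $I(\omega_0\mid\mathcal F_j)=-\log f(\omega_0,Z)$ is integrable, with mean $-h_j$. Thus (2) holds if we redefine $H_j=-h_j$.

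By (1) and (3), $W_n$ has a conditional density given each $\mathcal F_l$. Since $C$ and $D$ are countably valued, all the other densities used in §4 exist as well.

**The prediction rule.** For $0<\delta<1$, put $g=\min(\max(f,\delta),1/\delta)$. Then $\int g(a,Z)\,d\mu(a)\le1+\delta$ almost surely. Since $|\log g|\le|\log f|$, dominated convergence gives $\mathbb E\log g(\omega_0,Z)\to h_j$ as $\delta\to0$. So for small $\delta$,
$$-\mathbb E\log\frac{g(\omega_0,Z)}{\int g(a,Z)\,d\mu(a)}<H_j+\varepsilon.$$
Approximate $g$, almost everywhere for $\mu\times\rho$, by Lipschitz functions $g'$ with values in $[\delta,1/\delta]$. Put $q=g'/\int g'(a,\cdot)\,d\mu(a)$. Then $\log q$ is bounded and Lipschitz. Bounded convergence gives (9), with $\int q(a\mid\cdot)\,d\mu(a)=1$ in place of the sum. The product $Q$ of Step 3 is then a probability density with respect to $\mu^n$.

The rest of §4 applies unchanged, and $H_{j-1}-H_j=h_j-h_{j-1}$. ∎
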